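\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\uc}[2]{U\mathcal{C}^{#1} #2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}

\begin{document}

\title[Rigidity of tree braid groups]{A short proof of rigidity for tree
braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sabalka proved that, for $n=4$ or $5$, the braid group $B_nT$ determines
the finite tree $T$ up to homeomorphism, and used this to solve the
isomorphism problem for these groups. We give a short proof which treats
all $n\geq 4$ at once. There are two steps. First, we write the classes
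in $H_1(B_nT)$ as tuples of polynomials, and find that the cup product is
governed by their divisibility by the variables. Second, we read off $T$
from the cup product by linear algebra. The first step also gives a quick
proof of Sabalka's theorem that the mod $2$ cohomology of $B_4T$ and of
$B_5T$ is an exterior face algebra.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $T$ be a finite tree. The $n$-point subsets of $T$ form the
\emph{unlabelled configuration space} $\uc{n}{T}$, whose fundamental group
is the \emph{tree braid group} $B_nT$. Abrams \cite{Abrams} and Ghrist
\cite{Ghrist} studied such spaces in connection with motion planning and
showed that they are aspherical. Farley and Sabalka computed presentations,
homology and cohomology rings of tree braid groups by discrete Morse theory
\cite{FS1,Farley1,FS2,Farley2}.

How much does $B_nT$ remember about $T$? For $n\leq3$ the group is free,
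and remembers little. Sabalka \cite{Sabalka} showed that for $n=4$ or $5$
it remembers everything. In this paper we give a simpler proof of that
result and of the two theorems that accompany it.

\begin{theoremA}[The Isomorphism Problem]
There is an algorithm which takes finite presentations of groups $G$ and
$G'$ and decides whether $G\cong G'$, provided that $G\cong B_nT$ and
$G'\cong B_nT'$ for some $n\geq1$ and some finite trees $T$, $T'$. Neither
$n$ nor the trees are part of the input.
\end{theoremA}

Theorem A follows by a standard enumeration from the main result.

\begin{theoremB}[Rigidity]
For finite trees $T$, $T'$ and $n\geq4$, the following are equivalent:
\begin{enumerate}
\item $T$ and $T'$ are homeomorphic;
\item $B_nT\cong B_nT'$;
\item $H^*(B_nT;\mathbb{Z}/2)\cong H^*(B_nT';\mathbb{Z}/2)$ as graded
rings.
\end{enumerate}
\end{theoremB}

In \cite{Sabalka}, Theorem A is proved when $n\in\{4,5\}$ or one of the
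groups is free. Rigidity is proved there for $n\in\{4,5\}$ and conjectured
for larger $n$. The restriction on $n$ comes from the use of the next
theorem, which we reprove but do not need.

\begin{theoremC}[Exterior Face Algebra Structure]
If $T$ is a finite tree and $n\in\{4,5\}$, then $H^*(B_nT;\mathbb{Z}/2)$ is
the exterior face algebra of a simplicial complex of dimension at most $1$,
and this complex is unique up to isomorphism.
\end{theoremC}

Sabalka starts from the Morse-theoretic presentation of the cohomology
ring, develops a calculus of differential forms, and reaches Theorem C by a
change of basis with three exceptional types of cell. A theorem of
Gubeladze then makes the simplicial complex an invariant of the group, and
$T$ is rebuilt from the complex. For $n=4$, Hoekstra-Mendoza \cite{HM}
rebuilt $T$ in another way, starting from the Morse-theoretic computation
in \cite{GHM}. An and Oh \cite{AO} have classified the groups $B_4T$ up to
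quasi-isometry, which does not determine $T$.

The only fact about configuration spaces that our proof of Theorem B
imports is \'Swi\k{a}tkowski's aspherical cubical model. We use no Morse
theory, no presentation of the cohomology ring, no preferred basis, and no
rigidity theorem for algebras.

Several ideas are borrowed. Rooting the tree by means of a maximal
neighborhood, and then ordering smaller neighborhoods by inclusion, is
Sabalka's plan; we carry it out with subspaces of $H_1$ in place of sets of
vertices. Treating the edges as polynomial variables is due to Ramos
\cite{Ramos} and to An, Drummond-Cole and Knudsen \cite{ADK1,ADK2}. The
description of homology in Lemma \ref{lem:homology} is known
\cite{MS,Ramos,ADK1}, and we include its short proof by the cutting
argument of \cite{ADK1}. Evaluating cup products on tori is standard; for
graphs, see \cite{FS2,An}. An \cite{An} also mentions separate work on
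exterior face presentations and cohomological reconstruction. We have not
seen that work, and so claim no priority for the cases $n\geq6$.

Sections \ref{sec:terminology} and \ref{sec:prev} fix terminology and state
the results we quote. Section \ref{sec:poly} computes the cup product.
Theorems C, B and A are proved in Sections \ref{sec:face},
\ref{sec:rigidity} and \ref{sec:iso}, respectively. A reader interested
only in Theorems A and B may skip Section \ref{sec:face}.

\section{Terminology}\label{sec:terminology}

All vector spaces, homology and cohomology are over $\F=\mathbb{Z}/2$.

\subsection{Trees}

Trees are finite and have at least one edge. We suppress vertices of degree
$2$, and write $d_v$ for the degree of $v$. A vertex $v$ is
\emph{essential} if $d_v\geq3$; the letters $u,v,w$ always denote essential
vertices. The essential vertices span a subtree, which together with their
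degrees determines $T$. An essential vertex with exactly one essential
neighbor is \emph{extremal}.

The \emph{star} $T_v$ is the union of the edges at $v$. A point of $T$ lies
in \emph{direction} $e$ from $v$ if the path from $v$ to it starts along
the edge $e$. For $w\neq v$, we write $e_{vw}$ for the direction of $w$
from $v$.

\subsection{Exterior Face Algebras}

The \emph{exterior face algebra} $\Lambda(\Delta)$ of a finite simplicial
complex $\Delta$ is the polynomial ring over $\F$ on the vertices of
$\Delta$, modulo the squares of the vertices and the products of vertices
that do not span a simplex.

\section{Previous Results}\label{sec:prev}

Take commuting variables $e$, $v$ and $h_{v,e}$: one for each edge $e$ of
$T$, one for each essential vertex $v$, and one for each essential vertex
$v$ and edge $e$ at $v$. They stand for a strand resting on $e$, a strand
resting at $v$, and a strand moving between $v$ and $e$. The \emph{weight}
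of a monomial is its total degree. A monomial is \emph{admissible} if, for
each $v$, it has total degree at most $1$ in the variables $v$ and
$h_{v,e}$.

\begin{theorem}[The Cubical Model \cite{Swiatkowski}]\label{thm:model}
The space $\uc{n}{T}$ deformation retracts onto a finite aspherical cube
complex $X_nT$ whose cubes are the admissible monomials of weight $n$. A
cube has one coordinate for each of its factors $h_{v,e}$, and the two
corresponding faces are obtained by replacing that factor by $v$ and by
$e$.
\end{theorem}

The monomial notation is that of \cite{ADK1,ADK2}. The complex $X_nT$ is
connected, since all strands can be moved onto one edge, so its homology
and cohomology are those of $B_nT$. Let $S(T)$ be the direct sum over all
$n\geq0$ of the cellular chain complexes of the $X_nT$. It has the
admissible monomials as a basis, and its boundary map is the derivation
with $\partial h_{v,e}=v+e$ and $\partial v=\partial e=0$.

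We quote two more facts. The first is used only for the free case of
Theorem A, and the second only for the uniqueness in Theorem C.

\begin{theorem}[Few Strands \cite{FS1}]\label{thm:free}
If $n\leq3$, then $B_nT$ is free.
\end{theorem}

\begin{theorem}[Gubeladze \cite{Gubeladze}]\label{thm:gub}
If the algebras $\Lambda(\Delta)$ and $\Lambda(\Delta')$ are isomorphic,
then so are the finite simplicial complexes $\Delta$ and $\Delta'$.
\end{theorem}

\section{Cup Products in Terms of Polynomials}\label{sec:poly}

\subsection{Stars}

Let $M_v$ be the space of $1$-cycles of $S(T_v)$, and $M_v(i)$ its part of
weight $i$. Explicitly,
\[
M_v=\Big\{\sum_e p_eh_{v,e}\ :\ \sum_e p_e=\sum_e e\,p_e=0\Big\},
\]
where $e$ runs over the edges at $v$ and the $p_e$ are polynomials in these
edges. Thus $M_v(0)=M_v(1)=0$, and if an element of $M_v$ is divisible by a
monomial in the edges, then the quotient is again in $M_v$.

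Put $d=d_v$. The complex $X_iT_v$ is a connected graph with
$\binom{i+d-1}{d-1}+\binom{i+d-2}{d-1}$ vertices and $d\binom{i+d-2}{d-1}$
edges. So $M_v(i)=H_1(X_iT_v)$ has dimension
\[
Y_i(d)=1+(d-1)\binom{i+d-2}{d-1}-\binom{i+d-1}{d-1}
      =\sum_{k=3}^{d}(k-2)\binom{i+k-3}{k-1},
\]
where the second equality follows from Pascal's rule by induction from
$d=2$. For $i\geq2$ set
\[
y_i(d)=Y_i(d)-Y_{i-1}(d)=\sum_{k=3}^{d}(k-2)\binom{i+k-4}{k-2}.
\]
For $i\geq2$ and $d\geq3$, both $y_i(d)$ and $Y_i(d)$ are positive and
strictly increasing in $d$. Also $y_i(d)$ increases with $i$, so $Y_i(d)$
is convex in $i$. Since $Y_0(d)=0$, for each $m\geq1$ we get
\begin{equation}\label{eq:convex}
Y_i(d)\leq\frac{i}{m}\,Y_m(d)\qquad(0\leq i\leq m).
\end{equation}

\subsection{Homology}

Define $\rho_v\colon S(T)\to S(T_v)$ by the substitution which fixes the
variables of $T_v$, sends $h_{w,f}$ to $0$ for $w\neq v$, and sends every
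other edge or essential vertex to its direction from $v$. It is a chain
map, because $\rho_v(w)=\rho_v(f)$ whenever $f$ is an edge at $w\neq v$.

\begin{lemma}[Homology]\label{lem:homology}
Let $T$ be a tree.
\begin{enumerate}
\item $H_q(S(T))$ is spanned by the classes of the cycles
$\mu z_1\cdots z_q$, where $\mu$ is a monomial in the edges and
$z_k\in M_{v_k}$ for distinct $v_1,\dots,v_q$.
\item $\displaystyle\sum_{q,n}\dim H_q(X_nT)\,\sigma^q\tau^n
=\frac{1}{1-\tau}\prod_v\Big(1+\sigma\sum_{i\geq2}y_i(d_v)\tau^i\Big)$.
\item The maps $\rho_v$ induce an isomorphism
$H_1(X_nT)\to\bigoplus_vM_v(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are clear if $T$ has at most one essential vertex.
Otherwise let $v$ be extremal, let $e$ join $v$ to its essential neighbor,
and obtain $T'$ from $T$ by pruning the other edges at $v$. Then
$S(T)=S(T_v)\otimes_{\F[e]}S(T')$. Over the principal ideal domain $\F[e]$,
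the complex $S(T_v)$ is free. So is its homology: $H_0=\F[e]$ by
connectedness, and $H_1=M_v$ is a graded submodule of a free module, and so
is free with $y_i(d_v)$ generators of weight $i$. The K\"unneth theorem
gives
\[
H_*(S(T))=(\F[e]\oplus M_v)\otimes_{\F[e]}H_*(S(T')),
\]
and (1) and (2) follow by induction. The map in (3) is onto, since $\rho_v$
fixes $M_v$ and kills $M_w$ for $w\neq v$. By (2), its source and target
have the same dimension.
\end{proof}

\subsection{The Cup Product}

From now on fix $n\geq4$. By Lemma \ref{lem:homology} we may write
\[
V=H_1(B_nT)=\bigoplus_vV_v,\qquad V_v=M_v(n).
\]
The component of $a\in V$ in $V_v$ is denoted $a_v$. For $w\neq v$ and
$0\leq i\leq n$, let
\[
V_{vw}^i=e_{vw}^{\,n-i}M_v(i)
\]
be the space of elements of $V_v$ divisible by $e_{vw}^{\,n-i}$. In such a
class, $i$ strands move about $v$ while the others are parked in the
direction of $w$. We have $\dim V^i_{vw}=Y_i(d_v)$ and
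\[
0=V_{vw}^0=V_{vw}^1\subsetneq V_{vw}^2\subsetneq\dots\subsetneq
V_{vw}^n=V_v .
\]

Let $\delta\colon H_2(B_nT)\to V\otimes V$ be dual to the cup product, and
let $K$ be its image. The pair $(V,K)$ depends only on the graded ring
$H^*(B_nT)$. Write $a\wedge b=a\otimes b+b\otimes a$; this vanishes exactly
when $a$ and $b$ are linearly dependent.

\begin{proposition}[The Cup Product]\label{prop:K}
The space $K$ is spanned by the elements $a\wedge b$ with $a\in V_{vw}^i$
and $b\in V_{wv}^{n-i}$, where $v\neq w$ and $0\leq i\leq n$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:homology}, $H_2(B_nT)$ is spanned by the classes
$[\mu zz']$, where $z\in M_v(i)$, $z'\in M_w(j)$, $v\neq w$, and $\mu$ is a
monomial of weight $n-i-j$ in the edges. Such a class is the image of the
cross product $z\times z'$ under the cubical map
\[
X_iT_v\times X_jT_w\to X_nT,\qquad(c,c')\mapsto\mu cc'.
\]
In a product of two connected graphs, the dual of the cup product sends
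$z\times z'$ to $(z\times\mathrm{pt})\wedge(\mathrm{pt}\times z')$. Put
$e=e_{vw}$ and $f=e_{wv}$, and use the $0$-cubes $e^i$ and $f^j$ as the two
points. By naturality $\delta[\mu zz']=a\wedge b$, where
\[
a=[\mu zf^j]=\rho_v(\mu)\,e^jz\in V_v,\qquad
b=[\mu e^iz']=\rho_w(\mu)\,f^iz'\in V_w .
\]
Taking $\mu=1$ gives all the elements in the statement. In general, each
edge of $T$ lies in direction $e$ from $v$ or in direction $f$ from $w$. So
there are $k,l\geq0$ with $k+l=n-i-j$ such that $e^k$ divides $\rho_v(\mu)$
and $f^l$ divides $\rho_w(\mu)$. Then $a\in V_{vw}^{i+l}$ and
$b\in V_{wv}^{j+k}$, so $a\wedge b$ has the stated form.
\end{proof}

\section{Exterior Face Algebra Structures}\label{sec:face}

\begin{lemma}[Independence]\label{lem:indep}
If $n\in\{4,5\}$, then the sum of the subspaces $e^2M_v(n-2)$ of $V_v$,
over the edges $e$ at $v$, is direct.
\end{lemma}

\begin{proof}
Suppose $\sum_ee^2z_e=0$ with $z_e\in M_v(n-2)$. Every monomial of $e^2z_e$
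must cancel, so every monomial of $z_e$ is divisible by the square of
another edge. These monomials have degree $n-3$ in the edges. If $n=4$,
then $z_e=0$. If $n=5$, then $z_e=\sum_ff^2c_f$ for $1$-chains $c_f$ of
weight $1$. No two summands of $0=\partial z_e=\sum_ff^2\,\partial c_f$
share a monomial, so $c_f\in M_v(1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Lemma \ref{lem:indep}, $V$ has a basis which contains a basis of every
$V_{vw}^i$ with $2\leq i\leq n-2$. Only these values of $i$ contribute in
Proposition \ref{prop:K}. So there is a graph $\Delta$, with this basis as
its vertex set, such that the elements $a\wedge b$ for the edges $\{a,b\}$
of $\Delta$ form a basis of $K$. The number of edges is
\[
\sum_{\{v,w\}}\ \sum_{\substack{i,j\geq2\\ i+j\leq n}}y_i(d_v)\,y_j(d_w),
\]
which is $\dim H_2(B_nT)$ by Lemma \ref{lem:homology}(2). Hence $\delta$ is
an isomorphism onto $K$. In terms of the dual basis of $H^1(B_nT)$, the
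products $a^*\cup b^*$ for the edges $\{a,b\}$ form a basis of $H^2(B_nT)$,
and all other products $a^*\cup b^*$, including squares, vanish. Since
$n<6$, Lemma \ref{lem:homology}(2) also gives $H^q(B_nT)=0$ for $q\geq3$.
Thus $H^*(B_nT)\cong\Lambda(\Delta)$. Uniqueness is Theorem \ref{thm:gub}.
\end{proof}

\section{Rigidity}\label{sec:rigidity}

We now recover $T$ from $(V,K)$, for any $n\geq4$. We first find a root,
and then the vertices below it. Until the proof of Theorem B, assume that
$T$ has at least two essential vertices.

For $0\neq c\in V_v$ and an edge $e$ at $v$, let $\nu_e(c)$ be the largest
$k$ such that $e^k$ divides $c$. Dividing $c$ by all these powers leaves a
nonzero element of $M_v$, which has weight at least $2$. Therefore
\begin{equation}\label{eq:budget}
\sum_e\nu_e(c)\leq n-2 .
\end{equation}
If $A\subseteq V_v$ is a subspace and $0\neq x\in V_v/A$, let $\nu_e(x)$ be
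the maximum of $\nu_e$ on the coset $x$. We abbreviate $\nu_{e_{vw}}$ to
$\nu_w$.

By Proposition \ref{prop:K}, the component of an element of $K$ in
$V_v\otimes V_v$ is zero, and for $w\neq v$ its component in
$V_v\otimes V_w$ lies in
\[
K_{vw}=\sum_iV_{vw}^i\otimes V_{wv}^{n-i}.
\]

\begin{lemma}[Divisibility]\label{lem:div}
Let $0\neq x\in V_v/A$ and $b\in V_w$, where $w\neq v$. If $x\otimes b$
lies in the image of $K_{vw}$ in $(V_v/A)\otimes V_w$, then
$b\in V_{wv}^{\nu_w(x)}$.
\end{lemma}

\begin{proof}
Let $k=\nu_w(x)$. Then $x$ is not in the image of $V_{vw}^{n-k-1}$, so some
linear functional $\xi$ kills that image and has $\xi(x)=1$. The map
$\xi\otimes1$ sends $x\otimes b$ to $b$. It kills the summands of $K_{vw}$
with $i<n-k$ and sends the others into $V_{wv}^k$.
\end{proof}

\subsection{Finding a Root}

The \emph{neighborhood} of a nonzero $a\in V$ is the subspace
\[
N(a)=\{b\in V: a\wedge b\in K\}.
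\]
For an extremal vertex $r$, put $Q_r=\bigoplus_{w\neq r}V_{wr}^{n-2}$.

\begin{lemma}[Largest Neighborhoods]\label{lem:root}
Let $N$ be a neighborhood of the largest possible dimension. Then
$N=\langle c\rangle\oplus Q_r$, where $r$ is an extremal vertex, $t$ is its
essential neighbor, and $0\neq c\in V_{rt}^2$.
\end{lemma}

\begin{proof}
Let $\ell>0$ be the maximum of $\dim Q_r$ over the extremal vertices. For
any $r$, $t$, $c$ as in the statement, $N(c)$ contains
$\langle c\rangle\oplus Q_r$ by Proposition \ref{prop:K}. So
$\dim N\geq\ell+1$.

Write $N=N(a)$ and choose $v$ with $a_v\neq0$. If $b\in N$, then
$a_v\wedge b_v=0$, so after adding $a$ to $b$ if necessary we have $b_v=0$.
Then $a_v\otimes b_w\in K_{vw}$ for all $w\neq v$. Lemma \ref{lem:div},
with $A=0$, shows that
\[
N\subseteq\langle a\rangle\oplus L,\qquad\text{where}\quad
L=\bigoplus_{w\neq v}V_{wv}^{\nu_w(a_v)}.
\]
For an edge $e$ at $v$, let $\ell_e$ be the sum of $Y_{n-2}(d_w)$ over the
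$w$ in direction $e$ from $v$. By \eqref{eq:convex},
\begin{equation}\label{eq:average}
\ell\leq\dim N-1\leq\dim L\leq\sum_e\frac{\nu_e(a_v)}{n-2}\,\ell_e ,
\end{equation}
and by \eqref{eq:budget} the coefficients on the right sum to at most $1$.

If $v$ were not extremal, each direction from $v$ would miss both $v$ and
some extremal vertex. Then $\ell_e<\ell$ for all $e$, contradicting
\eqref{eq:average}. So $v$ is an extremal vertex $r$, with essential
neighbor $t$, say. The only nonzero $\ell_e$ is the one with $e=e_{rt}$,
and it equals $\dim Q_r\leq\ell$. Hence $\nu_t(a_r)=n-2$ and
\eqref{eq:average} consists of equalities. That is, $a_r\in V_{rt}^2$ and
$N=\langle a\rangle\oplus Q_r$.

Finally, for $w\neq r$ choose a nonzero $b\in V_{wr}^{n-2}\subseteq N$.
Then $a_w\wedge b=0$, so $a_w\in Q_r$. We may therefore take $c=a_r$.
\end{proof}

\subsection{The Poset $P$}

Fix $N$, $r$ and $t$ as in Lemma \ref{lem:root}. Write $w\leq u$ if $u$
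lies on the path from $w$ to $r$. Give the set
\[
P=\{(u,i): u\neq r,\ 2\leq i\leq n-2\}
\]
the product order, and \emph{label} $(u,i)$ with the positive integer
$y_i(d_u)$. The greatest element of $P$ is $\top=(t,n-2)$. Put
\[
Q(u,i)=\bigoplus_{w\leq u}V_{wr}^i .
\]
Then $Q(\top)=Q_r$, and $Q(p')\subseteq Q(p)$ if and only if $p'\leq p$.
For $p=(u,i)$, the quotient of $Q(p)$ by $\sum_{p'<p}Q(p')$ is
$V^i_{ur}/V^{i-1}_{ur}$. Thus
\begin{equation}\label{eq:label}
\text{label of }p\ =\ \dim Q(p)-\dim\sum_{p'<p}Q(p').
\end{equation}

To find these subspaces without knowing $T$, let $\overline K$ be the image
of $K$ in $(V/N)\otimes V$, and for $0\neq x\in V/N$ put
\[
R(x)=\{b\in V: x\otimes b\in\overline K\}.
\]

\begin{lemma}[Neighborhoods Modulo $N$]\label{lem:R}
Each $R(x)$ is a (possibly empty) sum of subspaces $Q(p)$. Each $Q(p)$ with
$p\neq\top$ equals some $R(x)$.
\end{lemma}

\begin{proof}
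We have $V/N=\bigoplus_vV_v/N_v$, where $N_r\subseteq V^2_{rt}$ and, for
$v\neq r$, $N_v$ consists of all elements of $V_v$ divisible by $e_{vr}^2$.
Let $\Sigma=\{v:x_v\neq0\}$. Define $m(w)=\min_{v\in\Sigma}\nu_w(x_v)$ if
$w<v$ for every $v\in\Sigma$, and $m(w)=0$ otherwise. By \eqref{eq:budget},
$m(w)\leq n-2$. We claim that
\begin{equation}\label{eq:R}
R(x)=\bigoplus_{w\neq r}V_{wr}^{m(w)}.
\end{equation}

Let $b\in R(x)$ and $v\in\Sigma$. Taking components of $x\otimes b$ gives
$b_v=0$ and, by Lemma \ref{lem:div}, $b_w\in V_{wv}^{\nu_w(x_v)}$ for
$w\neq v$. If $w\not\leq v$, then $e_{vw}=e_{vr}$, so $\nu_w(x_v)\leq1$ and
$b_w=0$. If $w<v$, then $e_{wv}=e_{wr}$, so $b_w\in V_{wr}^{\nu_w(x_v)}$.
This proves one inclusion.

Conversely, let $0\neq b\in V_{wr}^{m(w)}$. For each $v\in\Sigma$ choose a
representative $c_v$ of $x_v$ divisible by $e_{vw}^{m(w)}$. Then
$c_v\wedge b\in K$ by Proposition \ref{prop:K}. Since $b\in N$, its image
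in $\overline K$ is $x_v\otimes b$. Summing over $v$ gives $b\in R(x)$,
which proves \eqref{eq:R}.

If $w'\leq w<v$, then $e_{vw'}=e_{vw}$. Hence $m(w')\geq m(w)$ whenever
$w'\leq w$, and $R(x)$ is the sum of the $Q(w,m(w))$ with $m(w)\geq2$.

For the second statement, let $(u,i)\neq\top$. Let $v$ be the vertex
immediately above $u$, and let $e=e_{vu}$. Choose two more edges $f$ and
$g$ at $v$, with $g=e_{vr}$ if $v\neq r$. Let $x$ be the class modulo $N_v$
of the cycle
\[
e^i(e+f)^{n-2-i}\big((f+g)h_{v,e}+(e+g)h_{v,f}+(e+f)h_{v,g}\big)\in V_v .
\]
The coefficient of $h_{v,g}$ contains the monomials $e^{n-1}$ and
$e^if^{n-1-i}$. If $v\neq r$, the elements of $N_v$ are divisible by $g$
and cancel neither monomial. So $x\neq0$, $\nu_e(x)=i$, and $\nu_{e'}(x)=0$
for $e'\neq e$. If $v=r$, then $u=t$ and $i<n-2$. The elements of $N_r$ are
divisible by $e^{n-2}$, so again $x\neq0$ and $\nu_e(x)=i$. In both cases
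\eqref{eq:R} gives $R(x)=Q(u,i)$.
\end{proof}

\subsection{Recovering the Tree}

\begin{proof}[Proof of Theorem B]
Clearly (1) implies (2), and (2) implies (3). It remains to show that $n$
and the isomorphism type of $(V,K)$ determine $T$.

By Proposition \ref{prop:K}, $K=0$ exactly when $T$ has at most one
essential vertex. In that case $T$ is an interval if $V=0$, and otherwise
it is the star whose degree $d$ satisfies $Y_n(d)=\dim V$.

Suppose $K\neq0$, and choose any neighborhood $N$ of the largest dimension.
Let $\mathcal R$ be the set of subspaces $R(x)$ of dimension less than
$\dim N-1=\dim Q(\top)$. It is defined from $(V,K,N)$ alone. By Lemma
\ref{lem:R}, it contains the $Q(p)$ with $p\neq\top$, and each of its
members is a sum of these. By \eqref{eq:label}, no $Q(p)$ is a sum of
smaller ones. So the $Q(p)$ with $p\neq\top$ are exactly the nonzero
members of $\mathcal R$ which are not sums of smaller members. Their
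inclusions give the poset $P$, and \eqref{eq:label} gives all its labels,
including that of $\top$.

The elements $p\geq(u,i)$ form a chain if and only if $i=n-2$ or $u=t$. The
elements $(u,i)\neq\top$ with this property therefore form a labelled
forest, which is the disjoint union of the mutually incomparable sets
\[
F=\{(u,n-2):u<t\}\qquad\text{and}\qquad C=\{(t,i):2\leq i<n-2\}.
\]
The label of $\top$ gives $d_t$, and hence gives the labelled chain $C$ up
to isomorphism. Delete from the forest any one component isomorphic to $C$
(delete nothing if $n=4$). What remains is isomorphic to $F$ as a labelled
poset.

Now $F$ gives the order on the vertices $u<t$, and its labels
$y_{n-2}(d_u)$ give their degrees. Placing $t$ and then $r$ above them
gives the subtree spanned by the essential vertices. The one missing degree
$d_r$ is determined by $\dim V=\sum_vY_n(d_v)$. This determines $T$.
\end{proof}

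\begin{example}
Let $n=5$, and let $T$ have four essential vertices, all of degree $3$, one
of which is adjacent to the other three. Here $Y_i(3)=\binom i2$, so
$\dim V=40$ and $\dim N=10$. The poset $P$ has six elements, and $F\cup C$
consists of three incomparable points labelled $2$, $2$ and $1$. The label
$2$ of $\top$ gives $d_t=3$, so $C$ is the point labelled $y_2(3)=1$. The
other two points are vertices of degree $3$ below $t$. Finally
$Y_5(d_r)=40-30$ gives $d_r=3$.
\end{example}

\section{The Isomorphism Problem}\label{sec:iso}

As in \cite{Sabalka}, the algorithm is an enumeration. Looking for both
trees at once removes the need to know $n$.

\begin{proof}[Proof of Theorem A]
Given $k$ and a tree $T_1$, the $2$-skeleton of $X_kT_1$ yields a finite
presentation of $B_kT_1$. Two finite presentations define isomorphic groups
if and only if they are related by finitely many Tietze transformations, so
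such pairs can be recursively enumerated. Run this enumeration for all
triples $(k,T_1,T_2)$ in parallel, until one is found with $G\cong B_kT_1$
and $G'\cong B_kT_2$. By hypothesis this happens after finitely many steps.

If $k\geq4$, then by Theorem B the groups are isomorphic if and only if the
finite trees $T_1$ and $T_2$ are, which can be checked. If $k\leq3$, then
both groups are free by Theorem \ref{thm:free}, and we compare the ranks of
their abelianizations.
\end{proof}

\end{document}
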